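# A short proof of the bound on the representation dimension of group algebras with an elementary abelian Sylow $p$-subgroup

Claude

*Autonomous unpublished manuscript*

**Abstract.** Peacock proved in [Pea18] that $\operatorname{rep\,dim} kG\le |P|$ whenever the finite group $G$ has an elementary abelian Sylow $p$-subgroup $P$ and $k$ has characteristic $p$. We give a short, self-contained proof using products of augmentation ideals along chains of subgroups of $P$. The bound arises directly as the dimension of $kP$.

## 1 Introduction

Auslander's representation dimension [Aus71] is a homological invariant that is at most 2 exactly for the algebras of finite representation type. It is finite by a theorem of Iyama [Iya03], and Rouquier [Rou06] showed that it takes arbitrarily large values. Bergh and Erdmann [BE11] bounded it for certain symmetric groups by inducing a generator from a Sylow subgroup. Peacock [Pea18, theorem 4] developed their method to obtain the following result, which we reprove here.

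**Theorem 3:**
> Let $G$ be a finite group whose Sylow $p$-subgroup $P$ is elementary abelian. For every field $k$ of characteristic $p$,
> $$\operatorname{rep\,dim} kG\le |P|.$$

Peacock builds a generator by closing $\{kP\}$ under restriction followed by induction, and under quotients by powers of the radical. Most of his work goes into showing that this closure is finite. Three lemmas and a proposition, relying on Green's indecomposability theorem, identify it with a second recursively defined family. That family is then divided into layers, the layers are counted, and a theorem of Ringel on strongly quasi-hereditary algebras is applied.

We replace both recursions by a formula. With $\Delta(L)$ the augmentation ideal of $kL$, our modules are the ideals
$$\Delta(L_1)\cdots\Delta(L_n)\,kP,\qquad L_1\le\dots\le L_n\le P .$$
It is immediate that they are finite in number and closed under induction and under taking radicals. Their restrictions are found by multiplying out the product. No layers need counting: the top of each ideal embeds in a single radical layer of $kP$, and this gives a weight between $1$ and $\dim kP$ that controls the length of minimal resolutions. Only textbook facts are quoted.

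The strategy of finding a generator stable under the Mackey formula is Peacock's. Our ideals are in fact the duals of his modules, although we neither use nor prove this. Theorem 1 is due to Bergh and Erdmann, and we include a short proof. The proof of theorem 2 is a direct form of the layer argument of Iyama [Iya03] and Ringel [Rin10], which is also behind [Pea18, theorem 3]; see [DHM95] and [Tsu18] for related endomorphism rings. In a polynomial ring, products of nested ideals generated by variables are known as principal Borel ideals [FMS11]. The contribution of this article is the product description, the resulting restriction formula and the choice of weight.

The preprint [Xi20, corollary 2.10] states that $\operatorname{rep\,dim}kG=\operatorname{rep\,dim}kP$ for every finite group. The argument there requires the iterated normalisers of $P$ to reach a normal subgroup of $G$. Since $N_G(P)$ is its own normaliser, this happens only when $P$ is normal, so that argument does not give theorem 3.

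Section 2 fixes notation and lists the standard facts we use. Section 3 reduces the problem to one about $kP$-modules, which is solved in section 4.

## 2 Preliminaries

Throughout, $k$ is a field of characteristic $p$. Algebras and modules are finite dimensional over $k$, and modules are right modules unless stated otherwise.

### 2.1 Representation dimension

For a module $M$, write $\operatorname{add}M$ for the category of direct summands of finite direct sums of copies of $M$.

**Definition** (Representation dimension)**.** The *representation dimension* $\operatorname{rep\,dim}A$ of an algebra $A$ is the least value of $\operatorname{gl\,dim}\operatorname{End}_A(M)$, taken over the modules $M$ for which $\operatorname{add}M$ contains all projective and all injective $A$-modules.

A group algebra is self-injective, so in that case the condition on $M$ is just $A\in\operatorname{add}M$.

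By a *functor on* $\operatorname{add}M$ we mean a covariant $k$-linear functor from $\operatorname{add}M$ to finite dimensional vector spaces. Evaluation at $M$ identifies these functors with the left $\operatorname{End}_A(M)$-modules, and the projective ones are the functors $\operatorname{Hom}_A(X,-)$ with $X\in\operatorname{add}M$. Thus $\operatorname{gl\,dim}\operatorname{End}_A(M)$ is the supremum of the projective dimensions of the functors on $\operatorname{add}M$.

### 2.2 Induction and restriction

We write $\uparrow$ for induction and $\downarrow$ for restriction. Let $P$ be a Sylow $p$-subgroup of a finite group $G$. For a $kP$-module $X$, the Mackey formula reads
$$X{\uparrow}^G{\downarrow}_P\;\cong\bigoplus_{s\in P\backslash G/P}X^s{\downarrow}_{P^s\cap P}{\uparrow}^P, \tag{1}$$
where $P^s=s^{-1}Ps$ and $X^s$ is the conjugate $kP^s$-module. If $X$ is an ideal of $kP$, then $X^s$ is isomorphic to the ideal $s^{-1}Xs$ of $kP^s$.

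Every $kG$-module $V$ is a direct summand of $V{\downarrow}_P{\uparrow}^G$, naturally in $V$. Indeed, the multiplication map $V\otimes_{kP}kG\to V$ is split by $v\mapsto |G:P|^{-1}\sum_{s\in P\backslash G}vs^{-1}\otimes s$.

## 3 Bounding representation dimension

The passage from $P$ to $G$ is the following case of [BE11, theorem 2.3].

**Theorem 1:** *Bergh and Erdmann*
> Let $P$ be a Sylow $p$-subgroup of $G$, and let $M$ be a $kP$-module with $M{\uparrow}^G{\downarrow}_P\in\operatorname{add}M$. Then
> $$\operatorname{gl\,dim}\operatorname{End}_{kG}(M{\uparrow}^G)\le\operatorname{gl\,dim}\operatorname{End}_{kP}(M).$$

*Proof.* Suppose that the right-hand side is $n<\infty$, and let $F$ be a functor on $\operatorname{add}(M{\uparrow}^G)$. The functor $F(-{\uparrow}^G)$ on $\operatorname{add}M$ has a projective resolution
$$0\to\operatorname{Hom}_{kP}(M_n,-)\to\dots\to\operatorname{Hom}_{kP}(M_0,-)\to F(-{\uparrow}^G)\to0 .$$
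By hypothesis, restriction sends $\operatorname{add}(M{\uparrow}^G)$ into $\operatorname{add}M$, so we may precompose this sequence with it. Frobenius reciprocity gives $\operatorname{Hom}_{kP}(M_i,-{\downarrow}_P)\cong\operatorname{Hom}_{kG}(M_i{\uparrow}^G,-)$, so the result is a projective resolution of $F(-{\downarrow}_P{\uparrow}^G)$ of length at most $n$. By section 2.2, $F$ is a direct summand of this functor. Hence $F$ has projective dimension at most $n$. □

It therefore suffices to find a $kP$-module $M$, with $kP$ as a direct summand, such that $M{\uparrow}^G{\downarrow}_P\in\operatorname{add}M$ and $\operatorname{gl\,dim}\operatorname{End}_{kP}(M)\le|P|$.

## 4 Elementary abelian groups

Let $P$ be an elementary abelian $p$-group. For $L\le P$, let $\Delta(L)$ be the augmentation ideal of $kL$. The algebra $kP$ is commutative, local and self-injective, with radical $J=\Delta(P)$. Its socle is simple, so every non-zero ideal is an indecomposable module.

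**Definition** (Chain ideal)**.** A *chain ideal* of $kP$ is an ideal of the form
$$X=\Delta(L_1)\cdots\Delta(L_n)\,kP,\qquad n\ge0,\quad L_1\le\dots\le L_n\le P. \tag{2}$$
Repetitions among the $L_i$ are allowed. We let $M$ be the direct sum of the distinct non-zero chain ideals of $kP$.

This sum is finite, because the ideal (2) lies in $J^n$ and $J$ is nilpotent. Taking $n=0$ shows that $kP$ is a summand of $M$. If $X$ is a chain ideal then so is $XJ$, as we may append $P$ to the chain.

### 4.1 Stability under the Mackey formula

**Lemma 4.1.** *Let $H\le P$. The restriction to $H$ of a chain ideal of $kP$ is isomorphic to a direct sum of chain ideals of $kH$.*

*Proof.* By restricting in steps, we may assume that $|P:H|=p$. Let $X$ be as in (2), and let $L_1,\dots,L_t$ be the members of the chain that lie in $H$. Choose $g\in P\setminus H$, taking $g\in L_{t+1}$ if $t<n$, and put $x=g-1$. Then $x^p=0$ and $kP=\bigoplus_{j=0}^{p-1}x^jkH$.

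The ideals $D_i=\Delta(L_i\cap H)\,kH$ of $kH$ satisfy $D_1\subseteq\dots\subseteq D_n$. For $i>t$ we have $L_i=(L_i\cap H)\times\langle g\rangle$, and therefore
$$X=D_1\cdots D_t\,(D_{t+1}+x\,kH)\cdots(D_n+x\,kH)\,kP .$$
Multiply out this product. A term with $j$ factors $x$ omits $j$ of the ideals $D_{t+1},\dots,D_n$. Since these ideals increase, the term that omits the first $j$ of them contains all the others. Hence $X=\sum_{j\ge0}x^jX_j\,kP$, where
$$X_j=(D_1\cdots D_t)(D_{t+j+1}\cdots D_n)$$
and an empty product means $kH$. As $X_0\subseteq X_1\subseteq\cdots$, it follows that
$$X=X_0\oplus xX_1\oplus\dots\oplus x^{p-1}X_{p-1}.$$
Each summand $x^jX_j$ is isomorphic, as a $kH$-module, to the chain ideal $X_j$ of $kH$. □

**Corollary.** *If $P$ is a Sylow $p$-subgroup of $G$, then $M{\uparrow}^G{\downarrow}_P\in\operatorname{add}M$.*

*Proof.* Apply (1) to a chain ideal $X$ of $kP$. The conjugate $s^{-1}Xs$ is a chain ideal of $kP^s$. By lemma 4.1, its restriction to $H=P^s\cap P$ is a direct sum of chain ideals $Y$ of $kH$. Since $kP$ is free over $kH$, we have $Y{\uparrow}^P\cong Y\,kP$, which is the chain ideal of $kP$ given by the same chain as $Y$. □

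### 4.2 Bounding the global dimension

Let $X\ne0$ be as in (2). Choose a basis $g_1,\dots,g_r$ of $P$ such that each $L_i$ is generated by an initial segment, and put $x_i=g_i-1$. Grade $kP=k[x_1,\dots,x_r]/(x_1^p,\dots,x_r^p)$ by total degree. Each $\Delta(L_i)\,kP$ is generated by some of the variables, so $X$ is generated by monomials of degree $n$. Consequently
$$X\subseteq J^n\qquad\text{and}\qquad X\cap J^{n+1}=XJ. \tag{3}$$
Thus $X/XJ$ is a non-zero subspace of $J^n/J^{n+1}$. In particular $X$ determines $n$, which we denote by $\deg X$.

**Definition** (Weight)**.** The *weight* of a non-zero chain ideal $X$ of degree $n$ is
$$w(X)=\dim (kP/J^n)+\dim (X/XJ).$$

By (3) we have $\dim(kP/J^n)<w(X)\le\dim(kP/J^{n+1})$. It follows that $1\le w(X)\le|P|$, and that $w(X)\ge w(Y)$ implies $\deg X\ge\deg Y$.

*Example.* Let $p=2$ and $P=C_2\times C_2$. The non-zero chain ideals are $kP$, of weight 1; the three ideals $\Delta(L)\,kP$ with $|L|=2$, of weight 2; the radical $J$, of weight 3; and $J^2$, of weight 4.

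**Lemma 4.2.** *Let $X$ and $Y$ be non-zero chain ideals with $w(X)\ge w(Y)$. Then every homomorphism $f\colon X\to Y$ is an isomorphism or has image in $YJ$.*

*Proof.* Put $n=\deg Y$, so that $\deg X\ge n$. By self-injectivity, $f$ is multiplication by some $a\in kP$. Suppose that $aX\not\subseteq YJ$. Then $aX\not\subseteq J^{n+1}$ by (3), so $a$ is a unit and $\deg X=n$. Hence $X=aX\subseteq Y$, and $X/XJ\subseteq Y/YJ$ inside $J^n/J^{n+1}$. These two subspaces are equal because $w(X)\ge w(Y)$. Nakayama's lemma now gives $X=Y$, and $f$ is an isomorphism. □

**Theorem 2:**
> The direct sum $M$ of the non-zero chain ideals of $kP$ satisfies
> $$\operatorname{gl\,dim}\operatorname{End}_{kP}(M)\le|P|.$$

*Proof.* Take a minimal projective resolution of a functor on $\operatorname{add}M$. By Yoneda's lemma, its terms $\operatorname{Hom}_{kP}(M_i,-)$ and its differentials come from a complex
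$$M_0\xrightarrow{d_0}M_1\xrightarrow{d_1}M_2\xrightarrow{d_2}\cdots$$
in $\operatorname{add}M$. Write each $M_i$ as a direct sum of non-zero chain ideals, which we call its summands. For $i\ge1$, exactness of the resolution gives (a) below, and minimality gives (b) and (c):

(a) if $Z\in\operatorname{add}M$ and $f\colon M_i\to Z$ satisfies $f\circ d_{i-1}=0$, then $f$ factors through $d_i$;

(b) no component of $d_i$, from a summand of $M_i$ to a summand of $M_{i+1}$, is an isomorphism;

(c) every endomorphism $e$ of $M_{i+1}$ with $e\circ d_i=d_i$ is invertible.

We show by induction on $i\ge1$ that every summand of $M_i$ has weight at least $i$. This is clear for $i=1$. Assume it for $i$, and suppose that $M_{i+1}=Y\oplus Y'$, where $Y$ is a summand with $w(Y)\le i$.

By (b) and lemma 4.2, the component $f\colon M_i\to Y$ of $d_i$ has image in $YJ$. Since $YJ\in\operatorname{add}M$ and $f\circ d_{i-1}=0$, property (a) gives a map $h\colon M_{i+1}\to YJ$ with $f=h\circ d_i$. The endomorphism
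$$e(y,y')=\bigl(h(y,y'),\,y'\bigr)$$
of $Y\oplus Y'$ then satisfies $e\circ d_i=d_i$. It is not surjective, because $YJ\ne Y$. This contradicts (c) and completes the induction.

No weight exceeds $|P|$, so $M_i=0$ for all $i>|P|$. □

**Theorem 3:**
> Let $G$ be a finite group whose Sylow $p$-subgroup $P$ is elementary abelian. For every field $k$ of characteristic $p$,
> $$\operatorname{rep\,dim} kG\le |P|.$$

*Proof.* The module $M{\uparrow}^G$ has $kP{\uparrow}^G\cong kG$ as a direct summand. By the corollary to lemma 4.1, theorem 1 applies to $M$. Together with theorem 2 it gives
$$\operatorname{rep\,dim}kG\le\operatorname{gl\,dim}\operatorname{End}_{kG}(M{\uparrow}^G)\le\operatorname{gl\,dim}\operatorname{End}_{kP}(M)\le|P|.\qquad\square$$
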